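\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bD}{\mathbf D}
\newcommand{\bone}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\bF}{\bar{\mathfrak F}}
\newcommand{\tF}{\tilde{\mathfrak F}}
\newcommand{\fI}{\mathfrak I}
\newcommand{\fN}{\mathfrak N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\allowdisplaybreaks

\begin{document}

\title[Multi-patch multi-group epidemic model with unbounded infectivity]{Multi-patch multi-group epidemic model with unbounded infectivity: necessary and sufficient conditions for the law of large numbers}
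\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the large population limit of an SIR epidemic in which the individuals belong to $K$ groups, migrate between $L$ patches, and carry independent random infectivity functions. Forien, Pang and Pardoux proved a law of large numbers for this model when the infectivities are bounded by a constant and every group initially occupies every patch. They left open whether a moment condition can replace the bound.

We remove both hypotheses. If the mean infectivities are locally integrable, then almost surely the compartments converge locally uniformly and the force of infection converges in $L^1_{\rm loc}$. For c\`adl\`ag infectivities, the force of infection converges almost surely in $\bD$ if their local suprema have a first moment. It converges in probability in $\bD$ if a weak law holds for independent copies of the infectivities, without any epidemic. All three conditions are necessary when each group has initial and new infections in the limit. Under a moment of order $p\in(1,2]$, we obtain a rate of convergence with the optimal exponent $1-1/p$.
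\end{abstract}

\maketitle

\section{Introduction}

Deterministic epidemic models are justified by laws of large numbers (LLNs) for individual based stochastic models. Markov models lead to ODEs, see \cite{BP}, and general infectious periods lead to Volterra equations, see \cite{Rei,PP22}. The model of Kermack and McKendrick \cite{KM} also lets the infectivity depend on the age of infection. Forien, Pang and Pardoux \cite{FPP21} derived it from a stochastic model in which each individual carries its own random infectivity function $\lambda$, and Pang and Pardoux \cite{PPclt} described the fluctuations.

The starting point of this paper is the multipatch-multigroup model of Forien, Pang and Pardoux \cite{FPP22}. It extends the constant infectivity model of \cite{PPmp}, for which a central limit theorem is also known. Individuals migrate at rates which depend on their state of health. They can be infected from any patch, at a rate which is divided by a power $\gamma\in[0,1]$ of the local population size. Theorem 3.1 of \cite{FPP22} gives convergence in probability in the Skorohod space $\bD$, under two hypotheses: the infectivities are c\`adl\`ag and bounded by a deterministic constant $\lambda^*$, and the initial proportion of each group in each patch is positive. Remark 3.1 of that paper leaves open the case of a random $\lambda^*$ with some finite moment. The deterministic bound is still assumed in later work, such as \cite{PPpde,FPPZ,Zot}. It excludes, for instance, a fixed infectivity profile multiplied by a gamma or log-normal factor, which is a common way to model superspreading.

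For a homogeneous population, more is known through the infection graph. Following Barbour and Reinert \cite{BR}, Duchamps, Foutel-Rodier and Schertzer \cite{DFS} proved an LLN for the age structure and the compartments under a first moment assumption. For $K=L=1$, the convergence in probability of the compartments in Theorem \ref{th:LLN} below is therefore essentially theirs. They do not treat the force of infection, and they raise the question of the speed of convergence. In their proof, infection times are lengths of shortest paths in a graph drawn in advance. This does not carry over to the present model, where an infection changes the movements of an individual, and hence the local population sizes and the contact rates of the others.

We prove three results. First, the LLN holds almost surely as soon as the \emph{mean} infectivities are locally integrable (Theorem \ref{th:LLN}). The infectivities need only be measurable, and any of the initial proportions may vanish. Second, we find the exact conditions under which the force of infection converges in $\bD$ (Theorem \ref{th:D}). For almost sure convergence, the condition is $\E\sup_{t\le T}\lambda(t)<\infty$ for all $T$. For convergence in probability, it is a weak LLN for i.i.d.\ processes, which involves none of the parameters of the epidemic. In particular, the question of \cite{FPP22} has the following answer: \emph{the convergence proved there holds for all c\`adl\`ag infectivities dominated by a random variable $\lambda^*$ of a given law if and only if $\E\lambda^*<\infty$.} Third, under a moment of order $p\in(1,2]$, the error is of order $N^{-(1-1/p)}$, and this exponent is optimal (Theorem \ref{th:rate}). With initially empty patches our bound has an extra factor $N^{o(1)}$. We do not know whether that factor is needed.

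We use the coupling with independent individuals of \cite{FPP22}. It comes from the theory of propagation of chaos \cite{Szn} and its applications to Hawkes processes \cite{DFH,Che}. Three further ideas are needed. The infectivity of an individual is independent of the time at which its coupling fails, so that the mean infectivity can play the role of $\lambda^*$. Near an empty patch the infection rate is not Lipschitz, but the number of past infections in a patch is at most a constant times its present population. This makes the singularity logarithmic, and an estimate in the spirit of Osgood's criterion applies. Finally, an averaging over time shifts shows that the uniform convergence of the force of infection does not depend on how the infection times are distributed.

Section \ref{sec:hom} explains the first idea on the homogeneous model. Section \ref{sec:model} describes the multipatch-multigroup model and states the results. Theorems \ref{th:LLN} and \ref{th:rate} are proved in Section \ref{sec:proof1}, and Theorem \ref{th:D} in Section \ref{sec:proof2}. The Appendix contains two auxiliary lemmas.

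\medskip
\noindent\textbf{Notation.} The space $\bD$ of real c\`adl\`ag functions on $\R_+$ carries the $J_1$ topology, and its powers carry the product topology. For a vector $x$, $|x|$ is the sum of the absolute values of the coordinates. We put $\|f\|_T=\sup_{0\le t\le T}|f(t)|$, and $v_T(f)$ is $|f(0)|$ plus the total variation of $f$ on $[0,T]$. A standard Poisson random measure (PRM) has Lebesgue mean measure. We often use Rao's theorem \cite{Rao}: if $Z_j$ are i.i.d.\ in $\bD$ and $\E\|Z_1\|_T<\infty$, then $\|n^{-1}\sum_{j\le n}Z_j-\E Z_1\|_T\to0$ a.s.

\section{The homogeneous model}\label{sec:hom}

This section is an illustration, and is not used later.

\subsection{Model and result}
There are $I^N(0)$ initially infected and $S^N(0)$ initially susceptible individuals among $N$, and their proportions converge to $\bar I(0)$ and $\bar S(0)$. Their infectivities $\lambda_{-j}$ and $\lambda_j$, $j\ge1$, are independent copies of nonnegative c\`adl\`ag processes $\lambda^0$ and $\lambda^1$, which vanish at negative times and have means $\bar\lambda^0$ and $\bar\lambda^1$. The normalized force of infection is
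\[
\bF^N(t)=\frac1N\sum_{j=1}^{I^N(0)}\lambda_{-j}(t)+\frac1N\sum_{j=1}^{S^N(0)}\lambda_j(t-\tau^N_j).
\]
Here $\tau^N_j$ is the first time $t$ at which $Q_j$ has a point $(t,u)$ with $u\le\bF^N(t-)$, and the $Q_j$ are independent standard PRMs on $\R_+^2$. The limit is the solution of
\[
\bar S(t)=\bar S(0)e^{-\int_0^t\bF(s)ds},\qquad
\bF(t)=\bar I(0)\bar\lambda^0(t)+\int_0^t\bar\lambda^1(t-s)\bar S(s)\bF(s)ds .
\]

\begin{prop}\label{pr:hom}
If $\E\|\lambda^0\|_T+\E\|\lambda^1\|_T<\infty$, then $\E\|\bF^N-\bF\|_T\to0$.
\end{prop}

\subsection{The first idea}
As in \cite{FPP22}, define $\tau_j$ from $Q_j$ with $\bF$ in place of $\bF^N$, and define $\tF^N$ like $\bF^N$ with $\tau_j$ in place of $\tau^N_j$. By Rao's theorem and uniform integrability, $e_N:=\E\|\tF^N-\bF\|_T\to0$. Let $\sigma_j=\tau_j\wedge\tau_j^N$ if these two times differ, and $\sigma_j=\infty$ otherwise. At time $\sigma_j$, $Q_j$ has a point between the graphs of $\bF^N$ and $\bF$. Thus $\P(\sigma_j\le t)\le\int_0^tu(s)ds$, where $u(t)=\E\|\bF^N-\bF\|_t$.

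The function $\lambda_j$ plays no role until $j$ is infected. Hence it is independent of $\sigma_j$, and for $t\le T$,
\[
u(t)\le e_N+\frac2N\sum_{j=1}^{S^N(0)}\E\big[\|\lambda_j\|_T\bone_{\sigma_j\le t}\big]\le e_N+2\,\E\|\lambda^1\|_T\int_0^tu(s)ds .
\]
Gronwall's lemma proves Proposition \ref{pr:hom}.

\section{The multipatch-multigroup model}\label{sec:model}

For $1\le k\le K$ and $1\le\ell\le L$, let $S^{N,\ell}_k(t)$, $I^{N,\ell}_k(t)$ and $R^{N,\ell}_k(t)$ count the susceptible, infected and recovered members of group $k$ in patch $\ell$, and let $B^{N,\ell}_k(t)$ be their sum. A bar denotes division by $N$. We omit both $k$ and $\ell$ to denote the vector of all components, and we omit $\ell$ alone to denote the sum over the patches. The initial numbers are deterministic, add up to $N$, and satisfy
\[
\ep_N:=\big|(\bar S^N,\bar I^N,\bar R^N)(0)-(\bar S,\bar I,\bar R)(0)\big|\to0 .
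\]
Any of the limiting proportions may be zero.

The \emph{class} of an individual consists of its group, its initial state and its initial patch. We take an infinite sequence of individuals in each class, and form the population $\cP_N$ from initial segments of these sequences. An individual $j$ of group $k$ comes with the following data. All these data are mutually independent, and none depends on $N$.
\begin{itemize}
\item \emph{Migration clocks.} For each state $e\in\{S,I,R\}$ and each $\ell\ne\ell'$, there is a Poisson process of rate $\nu^{\ell,\ell'}_{e,k}(t)$. When it rings, the individual moves to $\ell'$ if it is in state $e$ and in patch $\ell$.
\item \emph{A mark} $\zeta_j=(\lambda_j,\eta_j)$, made of an infectivity function and an infected period. It is a copy of $(\lambda^0_k,\eta^0_k)$ if $j$ is initially infected, and of $(\lambda^1_k,\eta^1_k)$ if $j$ is initially susceptible. Here $\eta^0_k\in(0,\infty]$ and $\eta^1_k\in[0,\infty]$. The process $\lambda^i_k\ge0$ is jointly measurable, has locally integrable paths, and vanishes outside $[0,\eta^i_k]$. Initially recovered individuals have no infectivity.
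\item \emph{A standard PRM} $Q_j$ on $\R_+^2$.
\end{itemize}
Let $X^N_j(t)$ be the patch of $j$ at time $t$, and $\tau^N_j$ its time of infection, which is $0$ if $j$ is initially infected. It recovers at time $\tau^N_j+\eta_j$. Given $\gamma\in[0,1]$ and contact rates $\beta^{\ell,\ell'}_{k,k'}(t)$, we set
\begin{gather*}
\bF^{N,\ell}_k(t)=\frac1N\sum_{j\in\cP_N\text{ in group }k}\lambda_j(t-\tau^N_j)\bone_{X^N_j(t)=\ell},\\
\bar H^{N,\ell}_k=\sum_{k',\ell'}\beta^{\ell,\ell'}_{k,k'}\bF^{N,\ell'}_{k'},\qquad
\bar\Gamma^{N,\ell}_k=\frac{\bar H^{N,\ell}_k}{(\bar B^{N,\ell}_k)^\gamma},\qquad
\bar\Upsilon^{N,\ell}_k=\bar S^{N,\ell}_k\bar\Gamma^{N,\ell}_k,
\end{gather*}
with $\bar\Gamma^{N,\ell}_k=0$ when $\bar B^{N,\ell}_k=0$. The rates $\nu$ and $\beta$ are nonnegative, measurable and locally bounded.

A susceptible $j$ of group $k$ is infected at the first point $(t,u)$ of $Q_j$ with $u\le\bar\Gamma_k^{N,\ell}(t)$, where $\ell=X^N_j(t-)$. In this rule the rate is computed from the positions at time $t-$ and from the individuals infected strictly before $t$. This makes it predictable, and changes it only on a Lebesgue null set of times. The rate is locally integrable, so the process is defined by induction over the successive infections.

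This is the model of \cite{FPP22}. There the initial patches are drawn independently at random. Conditioning on them leads to the present setting, with $\E\ep_N=O(N^{-1/2})$.

Put $\nu^{\ell,\ell}_{e,k}=-\sum_{\ell'\ne\ell}\nu^{\ell,\ell'}_{e,k}$. Let $q^{\ell,\ell'}_k(s,t)$ be the transition function of the Markov chain with rates $\nu_{I,k}$, and $\pi^\ell_k(t)=\sum_{\ell'}\bar I^{\ell'}_k(0)q^{\ell',\ell}_k(0,t)$. Let $\bar\lambda^i_k(t)=\E\lambda^i_k(t)$, and let $F^i_k$ be the law of $\eta^i_k$. The limiting system of \cite{FPP22} is
\begin{equation}\label{eq:lim}
\begin{split}
\bar S^\ell_k(t)&=\bar S^\ell_k(0)-\int_0^t\bar\Upsilon^\ell_k(s)ds+\sum_{\ell'}\int_0^t\nu^{\ell',\ell}_{S,k}(s)\bar S^{\ell'}_k(s)ds,\\
\bF^\ell_k(t)&=\bar\lambda^0_k(t)\pi^\ell_k(t)+\sum_{\ell'}\int_0^t\bar\lambda^1_k(t-s)q^{\ell',\ell}_k(s,t)\bar\Upsilon^{\ell'}_k(s)ds,\\
\bar I^\ell_k(t)&=\bar I^\ell_k(0)+\int_0^t\bar\Upsilon^\ell_k(s)ds-\bar D^\ell_k(t)+\sum_{\ell'}\int_0^t\nu^{\ell',\ell}_{I,k}(s)\bar I^{\ell'}_k(s)ds,\\
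\bar R^\ell_k(t)&=\bar R^\ell_k(0)+\bar D^\ell_k(t)+\sum_{\ell'}\int_0^t\nu^{\ell',\ell}_{R,k}(s)\bar R^{\ell'}_k(s)ds,\\
\bar D^\ell_k(t)&=\int_{[0,t]}\pi^\ell_k(u)F^0_k(du)+\sum_{\ell'}\int_0^t\int_{[0,t-s]}q^{\ell',\ell}_k(s,s+u)F^1_k(du)\,\bar\Upsilon^{\ell'}_k(s)ds,
\end{split}
\end{equation}
where, with $\bar B=\bar S+\bar I+\bar R$,
\begin{equation}\label{eq:close}
\bar H^\ell_k=\sum_{k',\ell'}\beta^{\ell,\ell'}_{k,k'}\bF^{\ell'}_{k'},\qquad
\bar\Gamma^\ell_k=\frac{\bar H^\ell_k}{(\bar B^\ell_k)^\gamma},\qquad
\bar\Upsilon^\ell_k=\bar S^\ell_k\bar\Gamma^\ell_k .
\end{equation}
A solution is required to be nonnegative and measurable, with $\bar S,\bar I,\bar R$ locally bounded and $\bF$ locally integrable. We use $0\cdot\infty=0$. We set $\bar\Gamma^\ell_k=0$ where $\bar B^\ell_k=0$, and on the null set where $|\bF|=\infty$. The error on $[0,T]$ is
\[
\cE^N_T=\big\|(\bar S^N,\bar I^N,\bar R^N)-(\bar S,\bar I,\bar R)\big\|_T+\int_0^T|\bF^N(t)-\bF(t)|dt .
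\]

\begin{theorem}\label{th:LLN}
{\rm(i)} Assume that
\begin{equation}\label{eq:A}
\bar\lambda^0_k\text{ and }\bar\lambda^1_k\text{ are locally integrable for every }k.
\end{equation}
Then \eqref{eq:lim}--\eqref{eq:close} has a unique solution, and $\cE^N_T\to0$ a.s.\ for every $T$.

{\rm(ii)} Conversely, suppose that the sequence $\int_0^T|\bF^N(t)|dt$ is tight for every $T$. If $\bar I_k(0)>0$, then $\bar\lambda^0_k$ is locally integrable. If for some $T$ the number of new infections in group $k$ during $(0,T]$ is not $o(N)$ in probability, then $\bar\lambda^1_k$ is locally integrable.
\end{theorem}

We turn to the convergence of $\bF^N$ in $\bD$. Say that a nonnegative c\`adl\`ag process $Z$ \emph{obeys the weak law} if there is a deterministic $z\in\bD$ such that, for i.i.d.\ copies $Z_j$ of $Z$ and every $T$, $\|n^{-1}\sum_{j\le n}Z_j-z\|_T\to0$ in probability. Let $U$ be uniform on $[0,1]$ and independent of everything else.

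\begin{theorem}\label{th:D}
Assume \eqref{eq:A}, and that all the $\lambda^i_k$ have paths in $\bD$.

{\rm(i)} If
\begin{equation}\label{eq:strong}
\E\|\lambda^0_k\|_T+\E\|\lambda^1_k\|_T<\infty\quad\text{for all }k\text{ and }T,
\end{equation}
then $\|\bF^N-\bF\|_T\to0$ a.s.\ for every $T$.

{\rm(ii)} If
\begin{equation}\label{eq:weak}
\lambda^0_k\text{ and }\lambda^1_k(\cdot-U)\text{ obey the weak law for every }k,
\end{equation}
then $\|\bF^N-\bF\|_T\to0$ in probability for every $T$.

{\rm(iii)} Suppose that $\bar I_k(0)>0$ and $\int_0^\infty\bar\Upsilon_k(t)dt>0$ for every $k$. Then the convergence $(\bar S^N,\bF^N,\bar I^N,\bar R^N)\to(\bar S,\bF,\bar I,\bar R)$ in $\bD^{4KL}$ holds a.s.\ if and only if \eqref{eq:strong} holds, and it holds in probability if and only if \eqref{eq:weak} holds.
\end{theorem}

Note that \eqref{eq:strong} implies \eqref{eq:A}. The hypothesis in (iii) says that each of the $2K$ laws of marks is actually used by a positive proportion of the population. The next result compares the weak law with moment conditions.

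\begin{prop}\label{pr:weak}
Let $\lambda\ge0$ be a c\`adl\`ag process with locally integrable mean, equal to $0$ at negative times, and let $Z=\lambda(\cdot-U)$.

{\rm(a)} If $\E\|\lambda\|_T<\infty$ for all $T$, then $Z$ obeys the weak law. If $Z$ obeys the weak law, then
\begin{equation}\label{eq:Feller}
\lim_{x\to\infty}x\,\P(\|\lambda\|_T>x)=0\quad\text{for all }T.
\end{equation}

{\rm(b)} If the paths of $\lambda$ are unimodal (nondecreasing, then nonincreasing), then $Z$ obeys the weak law if and only if \eqref{eq:Feller} holds.

{\rm(c)} Let $\lambda^*\ge0$ be any finite random variable with $\E\lambda^*=\infty$. On an extension of the probability space, there is a step function $\lambda\le\lambda^*\bone_{[0,1)}$ with $\sup_t\E e^{\lambda(t)}\le2$, for which $Z$ does not obey the weak law.
\end{prop}

\begin{remark}
By (c) and Theorem \ref{th:D}, no condition on the law of $\lambda^*$ weaker than $\E\lambda^*<\infty$ implies the LLN in $\bD$, even when $K=L=1$. On the other hand, let $\lambda^1_k=\lambda^*\bone_{[0,1/\lambda^*)}$ with $\P(\lambda^*>x)=e/(x\log x)$ for $x\ge e$, and let $\lambda^0_k$ be bounded. By (b), in the setting of (iii) the convergence then holds in probability but not almost surely. Thus \eqref{eq:weak} cannot be expressed through the law of $\lambda^*$ alone.
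\end{remark}

\begin{theorem}\label{th:rate}
Assume \eqref{eq:A}. Let $1<p\le2$ and $T>0$, and suppose that $\E\int_0^T\lambda^i_k(t)^pdt<\infty$ for all $i,k$. There is a constant $C$, which depends neither on $N$ nor on the initial numbers in $\cP_N$, such that
\[
\E\,\cE^N_T\le C\kappa_N\big(\ep_N+N^{-(1-1/p)}\big).
\]
Here $\kappa_N=1$ if $\min_{k,\ell}\bar B^\ell_k(0)>0$ or $\gamma=0$, and $\kappa_N=e^{C\sqrt{\log N}}$ otherwise. If the $\lambda^i_k$ are c\`adl\`ag with $\E v_T(\lambda^i_k)^p<\infty$, the same bound holds for $\E\|\bF^N-\bF\|_T$. The exponent $1-1/p$ cannot be increased, even when $K=L=1$.
\end{theorem}

\section{Proof of Theorems \ref{th:LLN} and \ref{th:rate}}\label{sec:proof1}

We fix $T$ and assume \eqref{eq:A}, except in the proof of Theorem \ref{th:LLN}(ii). The letter $C$ denotes deterministic constants which do not depend on $N$. Let $\nu^*$ bound the sum of all the migration rates $\nu^{\ell,\ell'}_{e,k}$, $\ell\ne\ell'$, on $[0,T]$, and let $\beta^*>0$ bound the sum of all the contact rates. Any solution of \eqref{eq:lim} satisfies
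\begin{equation}\label{eq:B}
\bar B^\ell_k(t)=\bar B^\ell_k(0)+\sum_{\ell'}\int_0^t\big(\nu^{\ell',\ell}_{S,k}\bar S^{\ell'}_k+\nu^{\ell',\ell}_{I,k}\bar I^{\ell'}_k+\nu^{\ell',\ell}_{R,k}\bar R^{\ell'}_k\big)(s)ds .
\end{equation}
Hence, on $[0,T]$, $|\bar B|=1$, each $\bar B^\ell_k$ is $\nu^*$-Lipschitz, and $e^{\nu^*t}\bar B^\ell_k(t)$ is nondecreasing. Since $\bar S^\ell_k\le\bar B^\ell_k\le1$, we have $|\bar\Upsilon|\le|\bar H|\le\beta^*|\bF|$. Likewise $|\bar\Upsilon^N|\le\beta^*|\bF^N|$.

We shall use the following form of Gronwall's lemma. For nonnegative $f,f_0,g\in L^1[0,T]$,
\begin{equation}\label{eq:conv}
f\le f_0+g*f\quad\text{implies}\quad f\le f_0+\Big(\sum_{m\ge1}g^{*m}\Big)*f_0\quad\text{a.e.},
\end{equation}
and the series converges in $L^1[0,T]$. This follows by iteration, because $\int_0^Te^{-\theta t}g(t)dt<1$ for large $\theta$.

\subsection{One individual in a given environment}
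Call a measurable function $\Gamma:[0,T]\to\R_+^{KL}$ \emph{admissible} if $\int_0^T\Gamma^{X(t)}_k(t)dt<\infty$ a.s.\ whenever $X$ is a Markov chain with rates $\nu_{S,k}$ started from a patch $\ell$ with $\bar S^\ell_k(0)>0$. Such a function need not be integrable.

Draw the class of one individual according to the limiting initial proportions. Let it evolve by the rules of Section \ref{sec:model}, with an admissible $\Gamma$ in place of $\bar\Gamma^N$. Let $S^\ell_k(t)$, $I^\ell_k(t)$, $R^\ell_k(t)$ be the probabilities that at time $t$ it is in group $k$, in patch $\ell$, and in the indicated state, and let $B=S+I+R$. Let $\mathfrak F^\ell_k(t)$ be the expectation of its infectivity times the indicator of being in group $k$ and patch $\ell$. Finally, let $V^\ell_k(t)$ be the probability that it belongs to group $k$ and visits patch $\ell$ during $[0,t]$.

\begin{lemma}\label{le:one}
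The functions $(S,\mathfrak F,I,R)$ satisfy \eqref{eq:lim} with $\Upsilon^\ell_k:=S^\ell_k\Gamma^\ell_k$ in place of $\bar\Upsilon^\ell_k$. Moreover,
\begin{equation}\label{eq:visit}
\int_0^t\Upsilon^\ell_k(s)ds\le V^\ell_k(t)\le e^{\nu^*T}B^\ell_k(t),\qquad t\le T .
\end{equation}
\end{lemma}

\begin{proof}
By the compensation formula, $\Upsilon^\ell_k(s)ds$ is the probability of belonging to group $k$ and being infected in patch $\ell$ during $ds$. The time and place of infection are independent of the mark and of the clocks attached to the state $I$. This gives the formula for $\mathfrak F$. It also shows that the last line of \eqref{eq:lim} is the probability of belonging to group $k$ and recovering in patch $\ell$ by time $t$. The other three equations are the expected balances of entries and exits, the migrations being again computed by compensation.

To be infected in a patch, the individual must visit it. After its first visit, with conditional probability at least $e^{-\nu^*T}$, none of its migration clocks rings before $T$. These two facts give \eqref{eq:visit}.
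\end{proof}

The next lemma plays the role of the Feynman--Kac formula of \cite{FPP22}.

\begin{lemma}\label{le:rep}
Let $(\bar S,\bF,\bar I,\bar R)$ solve \eqref{eq:lim}--\eqref{eq:close} on $[0,T]$. Then $\bar\Gamma$ is admissible, and for $\Gamma=\bar\Gamma$ we have $(S,\mathfrak F,I,R)=(\bar S,\bF,\bar I,\bar R)$.
\end{lemma}

\begin{proof}
We drop the index $k$. Suppose that $\bar S^\ell(s)>0$. Then $\bar B^\ell\ge e^{-\nu^*T}\bar S^\ell(s)$ on $[s,T]$, so $\bar\Gamma^\ell\in L^1[s,T]$. As $(\bar S^\ell)'\ge-(\bar\Gamma^\ell+\nu^*)\bar S^\ell$, it follows that $\bar S^\ell>0$ on $[s,T]$.

At almost every $t$ with $\bar S^\ell(t)=0$, the derivative of $\bar S^\ell$ vanishes, and so $\nu_S^{\ell',\ell}(t)\bar S^{\ell'}(t)=0$ for all $\ell'\ne\ell$. Hence a.s.\ the chain $X$ makes no jump from $\ell'$ to $\ell$ at a time $t$ with $\bar S^{\ell'}(t)>0=\bar S^\ell(t)$. By induction over its finitely many jumps, each sojourn of $X$ in a patch $\ell$ begins at a time $s$ with $\bar S^\ell(s)>0$. Thus $\bar\Gamma$ is admissible.

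The difference $z=S-\bar S$ is absolutely continuous, vanishes at $0$, and satisfies
\[
\frac d{dt}|z^\ell|\le-\bar\Gamma^\ell|z^\ell|+\sum_{\ell'}\nu^{\ell',\ell}_S|z^{\ell'}|\quad\text{a.e.}
\]
Summing over $\ell$ gives $z=0$. Therefore $\Upsilon=\bar\Upsilon$ and $\mathfrak F=\bF$. Gronwall's lemma gives $I=\bar I$ and $R=\bar R$.
\end{proof}

\subsection{Existence of a solution to the system \eqref{eq:lim}--\eqref{eq:close}}

\begin{lemma}\label{le:exist}
The system has a solution on $[0,T]$.
\end{lemma}

\begin{proof}
Write $t_n=\lfloor nt\rfloor/n$. We define an integrable $\Gamma^n$, together with the functions $S^n,I^n,R^n,B^n,\Upsilon^n$ which Lemma \ref{le:one} attaches to it, successively on the intervals $[i/n,(i+1)/n)$. Let $G^n(t)$ be the right side of the second line of \eqref{eq:lim} with $\Upsilon^n\bone_{[0,t_n)}$ in place of $\bar\Upsilon$. Let $H^n$ be obtained from $G^n$ as in \eqref{eq:close}. Componentwise and for a.e.\ $t$, put
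\[
\Gamma^n(t)=\frac{H^n(t)}{(B^n(t_n)+1/n)^\gamma}.
\]
Each component of $B^n$ is $\nu^*$-Lipschitz, so $S^n(t)\le(1+\nu^*)(B^n(t_n)+1/n)$, and also $S^n(t)\le1$. Hence $|\Upsilon^n|\le g+g*|\Upsilon^n|$ with $g=C\sum_k(\bar\lambda^0_k+\bar\lambda^1_k)$. By \eqref{eq:conv}, $|\Upsilon^n|\le\psi$ a.e.\ for some $\psi\in L^1[0,T]$ independent of $n$, and we may take $\psi>0$.

By weak-$*$ compactness of $(\Upsilon^n/\psi)$ in $L^\infty$, there are a subsequence and a function $\Upsilon$ such that $\int f\Upsilon^n\to\int f\Upsilon$ whenever $f\psi\in L^1[0,T]$. The forcing terms in the linear equations for $S^n,I^n,R^n$ therefore converge pointwise and boundedly. By Gronwall's lemma, $(S^n,I^n,R^n)$ converges pointwise to a nonnegative $(\bar S,\bar I,\bar R)$, which satisfies \eqref{eq:lim} with $\Upsilon$. Define $\bF$ by the second line of \eqref{eq:lim}. Then $G^n(t)\to\bF(t)$ whenever $(g+g*\psi)(t)<\infty$, hence a.e.

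It remains to check \eqref{eq:close}. On $\{\bar B^\ell_k>0\}$, the component $\Upsilon^{n,\ell}_k$ converges a.e.\ to $\bar S^\ell_k\bar\Gamma^\ell_k$. By dominated convergence this limit equals $\Upsilon^\ell_k$ a.e. Next, \eqref{eq:visit} gives $\int_0^t\Upsilon^\ell_k\le e^{\nu^*T}\bar B^\ell_k(t)$ in the limit. So $\Upsilon^\ell_k=0$ a.e.\ on $\{\bar B^\ell_k=0\}$.
\end{proof}

From now on we fix an arbitrary solution on $[0,T]$. We shall prove that the epidemic converges to it, which will also prove uniqueness. We write $\bar V$ for the function $V$ attached to $\bar\Gamma$, and $\bar A(t)=\int_0^t\bar\Upsilon(s)ds$.

\subsection{An auxiliary system of independent individuals}
An initially susceptible individual is \emph{regular} if the limiting proportion of its class is positive, and \emph{exceptional} otherwise. In the auxiliary system each individual keeps its clocks, its mark and its PRM, but $\bar\Gamma^N$ is replaced by $\bar\Gamma$. Exceptional individuals are never infected. The auxiliary individuals are independent, are identically distributed within each class, and do not depend on $N$.

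Let $\tau_j$ be their infection times, and $\tilde S^N,\tF^N,\tilde I^N,\tilde R^N$ the analogues of $\bar S^N,\bF^N,\bar I^N,\bar R^N$. Let $N\tilde V^{N,\ell}_k(t)$ be the number of auxiliary individuals of group $k$ which visit patch $\ell$ during $[0,t]$. Put
\[
\tilde A^{N,\ell}_k(t)=\int_0^t\tilde S^{N,\ell}_{k,\rm reg}(s)\bar\Gamma^\ell_k(s)ds,
\]
where the subscript means that only regular individuals are counted.

For regular $j$, let $\sigma_j=\tau_j\wedge\tau^N_j$ if these times differ, and $\sigma_j=\infty$ otherwise. Let $\sigma_j=0$ for exceptional $j$, and $\sigma_j=\infty$ if $j$ is not initially susceptible. Before $\sigma_j$, the individual $j$ has the same state, patch and infectivity in both systems. Our aim is to bound
\[
\delta^N(t)=\frac1N\#\{j\in\cP_N:\sigma_j\le t\}.
\]

We first make precise the fact that marks are not used before infection. Let $\cH_0$ be generated by all the data except the marks of the initially susceptible individuals. Given $\cH_0$-measurable times $\theta_j\in[0,\infty]$, put $\rho_j=\tau^N_j\wedge\theta_j$. List the initially susceptible members of $\cP_N$ as $j_1,j_2,\dots$ by increasing $\rho_j$, breaking ties by a fixed order. Let $\cH_m=\cH_0\vee\sigma(j_i,\zeta_{j_i};\,i\le m)$.

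\begin{lemma}\label{le:fresh}
The index $j_{m+1}$, the time $\rho_{j_{m+1}}$ and the event $\{\tau^N_{j_{m+1}}=\rho_{j_{m+1}}\}$ are $\cH_m$-measurable. Given $\cH_m$, the mark $\zeta_{j_{m+1}}$ has the law of $(\lambda^1_k,\eta^1_k)$, where $k$ is the group of $j_{m+1}$. Moreover, for each initially susceptible $j$, the mark $\zeta_j$ is independent of $\cH_0\vee\sigma(\tau^N_j)$.
\end{lemma}

\begin{proof}
Changing the marks of a set of initially susceptible individuals does not change the infections up to and including the first infection in that set. Applied to the set $\{j\}$, this shows that $\tau^N_j$ is a function of the data other than $\zeta_j$, which is the last claim.

Now fix distinct $i_1,\dots,i_{m+1}$, and apply the same observation to the complement of $\{i_1,\dots,i_m\}$. It shows that the event $\{j_1=i_1,\dots,j_{m+1}=i_{m+1}\}$ is determined by $\cH_0$ and $\zeta_{i_1},\dots,\zeta_{i_m}$. On that event, so are $\rho_{i_{m+1}}$ and whether it equals $\tau^N_{i_{m+1}}$. The mark $\zeta_{i_{m+1}}$ is independent of these data. This proves the other claims.
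\end{proof}

We now introduce three error terms. For the first two, use the filtration in which all marks are known at time $0$, while the clocks and the $Q_j$ are revealed as time passes. Compensating the migrations shows that $(\bar B^N,\bar S^N,\bar I^N,\bar R^N)$ satisfies \eqref{eq:B} up to an additive martingale $\cM^B$.

Next, let $N\delta^{N,\ell}_k(t)$ count the regular individuals of group $k$ with $\sigma_j\le t$ which are in patch $\ell$ at time $\sigma_j$. Let $N\hat S^{N,\ell}_k(t)$ count the regular individuals of group $k$ which are in patch $\ell$ and susceptible in both systems at time $t$. The coupling of such an individual fails exactly when $Q_j$ has a point between the two rates. Thus
\begin{equation}\label{eq:delta}
\delta^{N,\ell}_k(t)=\int_0^t\hat S^{N,\ell}_k(s)\,|\bar\Gamma^{N,\ell}_k(s)-\bar\Gamma^\ell_k(s)|ds+\cM^{\delta,\ell}_k(t)
\end{equation}
for a martingale $\cM^\delta$. Also $\delta^N\le\ep_N+\sum_{k,\ell}\delta^{N,\ell}_k$.

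Finally, put $\Lambda_j(a)=\int_0^a\lambda_j(s)ds$ and $\bar\Lambda(a)=\max_k\int_0^a\bar\lambda^1_k(s)ds$. Fix $h\in(0,T]$ with $4\beta^*\bar\Lambda(h)\le1$. For $a\in\{h,T\}$, let
\[
\cM^a(t)=\frac1N\sum_{j\in\cP_N:\ \sigma_j\le t}\big(\Lambda_j(a)-\E\Lambda_j(a)\big).
\]
We collect all the errors in the random variable
\begin{align*}
\xi_N={}&\frac1N+\ep_N+\big\|(\tilde S^N,\tilde I^N,\tilde R^N,\tilde V^N,\tilde A^N)-(\bar S,\bar I,\bar R,\bar V,\bar A)\big\|_T+\int_0^T|\tF^N-\bF|dt\\
&+\|\cM^B\|_T+\|\cM^\delta\|_T+\|\cM^h\|_T+\|\cM^T\|_T .
\end{align*}

\begin{lemma}\label{le:xi}
We have $\xi_N\to0$ a.s. If $1<p\le2$ and $\E\int_0^T\lambda^i_k(t)^pdt<\infty$ for all $i,k$, then $\E\xi_N\le C(\ep_N+N^{1/p-1})$.
\end{lemma}

\begin{proof}
Each component of an auxiliary process has the form $N^{-1}\sum_c\sum_{j\le n^N_c}Z_{c,j}$. Here $c$ runs over the classes, $n^N_c$ is the size of class $c$ in $\cP_N$, and $(Z_{c,j})_j$ is i.i.d. By Lemma \ref{le:rep}, the corresponding deterministic function is $\sum_c\bar n_c\E Z_{c,1}$, where $\bar n_c=\lim n^N_c/N$.

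For $\tilde S^N,\tilde I^N,\tilde R^N,\tilde V^N$, the variable $v_T(Z_{c,j})$ is at most $3$ plus the number of rings of the clocks of $j$. For $\tilde A^N$, it is at most the integrated infection rate of $j$ up to $\tau_j\wedge T$, which is stochastically dominated by a standard exponential variable. So these five errors tend to $0$ a.s.\ by Rao's theorem. By Lemma \ref{le:max}, their expectations are at most $C(\ep_N+N^{-1/2})$.

The error for $\tF^N$ tends to $0$ a.s.\ by the strong LLN for integrable i.i.d.\ elements of the separable Banach space $L^1[0,T]$, see \cite[Chapter 7]{LT}. Under the moment assumption, apply Lemma \ref{le:max} at each fixed time, and then H\"older's inequality in $t$. This bounds the expected error by
\[
C\ep_N+CN^{1/p-1}\sum_c\Big(\E\int_0^TZ_{c,1}(t)^pdt\Big)^{1/p}\le C(\ep_N+N^{1/p-1}).
\]

The components of $\cM^B$ and $\cM^\delta$ have jumps of size $1/N$. The number of jumps is at most a Poisson variable of mean $\nu^*TN$ for the first, and at most $N$ for the second. The Burkholder--Davis--Gundy (BDG) inequality gives $\E\|\cM^B\|_T^4+\E\|\cM^\delta\|_T^4\le CN^{-2}$. This yields the bound in expectation and, by the Borel--Cantelli lemma, the a.s.\ convergence.

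For $\cM^a$, apply Lemma \ref{le:fresh} with $\theta_j=\tau_j$ for regular $j$ and $\theta_j=0$ for exceptional $j$. Then $\sigma_j\in\{\rho_j,\infty\}$, and $\sigma_{j_{m+1}}$ is $\cH_m$-measurable. Hence
\[
m\mapsto\frac1N\sum_{i\le m}\big(\Lambda_{j_i}(a)-\E[\Lambda_{j_i}(a)\mid\cH_{i-1}]\big)\bone_{\sigma_{j_i}\le T}
\]
is a martingale, and every value of $\cM^a$ on $[0,T]$ is one of its values. In the following sums, $j$ runs over all the initially susceptible members of $\cP_N$. Under the moment assumption, BDG gives
\[
\E\|\cM^a\|_T\le\frac CN\,\E\Big(\sum_j|\Lambda_j(a)-\E\Lambda_j(a)|^p\Big)^{1/p}\le CN^{1/p-1}.
\]
Under \eqref{eq:A} alone, write $\Lambda_j(a)=\Lambda_j(a)\wedge M+(\Lambda_j(a)-M)^+$. The first part gives a martingale whose maximum has fourth moment at most $CM^4N^{-2}$, and so tends to $0$ a.s. The second part contributes at most $N^{-1}\sum_j[(\Lambda_j(a)-M)^++\E(\Lambda_j(a)-M)^+]$. By the strong LLN, this converges a.s.\ to a constant which tends to $0$ as $M\to\infty$.
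\end{proof}

\subsection{A pathwise estimate using the auxiliary system}
Let $b=\min_{k,\ell}\bar B^\ell_k(0)$ if $\gamma>0$, and $b=1$ if $\gamma=0$.

\begin{prop}\label{pr:main}
Almost surely, for every $N$,
\[
\delta^N(T)+\cE^N_T\le C\,\xi_N\exp\bigg(C\sqrt{\log^+\frac1{b\vee\xi_N}}\bigg).
\]
\end{prop}

\begin{proof}
We write $\xi=\xi_N$ and $\delta=\delta^N$, with $\delta=0$ at negative times.

\emph{Step 1: the compartments and the force of infection.} For $t\le T$,
\begin{equation}\label{eq:e1}
\big|(\bar S^N,\bar I^N,\bar R^N)(t)-(\bar S,\bar I,\bar R)(t)\big|\le2\delta(t)+\xi .
\end{equation}
Insert this in \eqref{eq:B} and in its stochastic counterpart. For a constant $C_1\ge1$, we get
\begin{equation}\label{eq:e2}
|\bar B^N(t)-\bar B(t)|\le\Delta(t):=C_1\Big(\xi+\int_0^t\delta(s)ds\Big).
\end{equation}
The individual $j$ contributes to $N\int_0^t|\bF^N-\tF^N|$ at most
\[
2\Lambda_j((t-\sigma_j)^+)\le2\Lambda_j(h)\bone_{\sigma_j\le t}+2\Lambda_j(T)\bone_{\sigma_j\le t-h}.
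\]
By the definition of $\cM^h$ and $\cM^T$, it follows that
\begin{equation}\label{eq:e3}
\int_0^t|\bF^N-\bF|ds\le2\xi+2\bar\Lambda(h)\delta(t)+2\bar\Lambda(T)\delta(t-h).
\end{equation}
In view of \eqref{eq:e1} and \eqref{eq:e3}, it is enough to bound $\delta(T)$. Since $\delta\le1$, we may assume that $\xi\le1$.

\emph{Step 2: the failures of the coupling in one patch.} Fix $k$, $\ell$ and $t\le T$. Let $s_0$ be the last $s\in[0,t]$ with $\bar B^\ell_k(s)\le2\Delta(s)$; both sides are continuous. An individual counted in $\delta^{N,\ell}_k(s_0)$ has visited patch $\ell$ in the auxiliary system. By \eqref{eq:visit},
\[
\delta^{N,\ell}_k(s_0)\le\tilde V^{N,\ell}_k(s_0)\le\xi+e^{\nu^*T}\bar B^\ell_k(s_0)\le C\Delta(t).
\]
If there is no such $s$, put $s_0=0$. Then $\delta^{N,\ell}_k(s_0)=0$.

On $(s_0,t]$ we have $\bar B^\ell_k>2\Delta>\xi$, and hence $\bar B^{N,\ell}_k\ge\bar B^\ell_k/2$ by \eqref{eq:e2}. We also have $\hat S^{N,\ell}_k\le\bar B^{N,\ell}_k\le1$, $\hat S^{N,\ell}_k\le\tilde S^{N,\ell}_{k,\rm reg}$, and $|x^\gamma-1|\le|x-1|\bone_{\gamma>0}$ for $x>0$. Omitting $k$ and $\ell$, we obtain a.e.\ on $(s_0,t]$
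\[
\hat S^N|\bar\Gamma^N-\bar\Gamma|\le\frac{\hat S^N}{(\bar B^N)^\gamma}|\bar H^N-\bar H|+\hat S^N\bar\Gamma\,\Big|\Big(\frac{\bar B}{\bar B^N}\Big)^\gamma-1\Big|
\le|\bar H^N-\bar H|+\bone_{\gamma>0}\frac{2\Delta}{\bar B}\,\frac{d\tilde A^N}{ds}.
\]
Define an absolutely continuous random measure $\mu$ on $[0,T]$ and a function $J$ by
\[
\mu(ds)=\bone_{\gamma>0}\sum_{k,\ell}\bone_{\bar B^\ell_k(s)>\xi}\,\frac{d\tilde A^{N,\ell}_k(s)}{\bar B^\ell_k(s)},\qquad J(t)=\int_0^t\Delta\,d\mu .
\]
Use \eqref{eq:delta} between $s_0$ and $t$, and sum over $k$ and $\ell$. This gives
\[
\delta(t)\le C\Delta(t)+\beta^*\int_0^t|\bF^N-\bF|ds+2J(t).
\]
By \eqref{eq:e3} and the choice of $h$, we deduce that $\delta(t)\le C\delta(t-h)+C(\Delta+J)(t)$. The function $\Delta+J$ is nondecreasing, so at most $T/h+1$ iterations give
\begin{equation}\label{eq:e4}
\delta(t)\le C\big(\Delta(t)+J(t)\big),\qquad t\le T .
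\end{equation}

\emph{Step 3: the mass of $\mu$.} Let $\gamma>0$ and $x=b\vee\xi\le1$. We always have $b\le e^{\nu^*T}\bar B^\ell_k$. Where $\bar B^\ell_k>\xi$, \eqref{eq:visit} therefore gives
\[
x+\tilde A^{N,\ell}_k\le x+\xi+\bar A^\ell_k\le C\bar B^\ell_k .
\]
Since $\tilde A^{N,\ell}_k(T)\le\bar A^\ell_k(T)+\xi\le2$, we conclude that
\begin{equation}\label{eq:e5}
\mu([0,T])\le C\sum_{k,\ell}\int_0^T\frac{d\tilde A^{N,\ell}_k}{x+\tilde A^{N,\ell}_k}\le C\log\frac3{b\vee\xi}.
\end{equation}
The final bound also holds for $\gamma=0$, where $\mu=0$.

\emph{Step 4: conclusion.} Let $\vartheta=(1+\mu([0,T]))^{1/2}$ and $w=\Delta+J/\vartheta$. Since $\Delta'=C_1\delta$ a.e., \eqref{eq:e4} gives
\[
dw\le C(\Delta+J)dt+\vartheta^{-1}\Delta\,d\mu\le w\,\big(C\vartheta\,dt+\vartheta^{-1}d\mu\big).
\]
Hence $w(T)\le C_1\xi e^{C\vartheta}$, and $\delta(T)\le C\vartheta w(T)\le C\xi e^{C\vartheta}$. Together with \eqref{eq:e5}, this proves the proposition.
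\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem \ref{th:LLN}]
(i) The function $x\exp(C\sqrt{\log(1/x)})$ tends to $0$ with $x$. So Lemma \ref{le:xi} and Proposition \ref{pr:main} give $\delta^N(T)+\cE^N_T\to0$ a.s. The solution on $[0,T]$ was arbitrary. Hence $(\bar S,\bar I,\bar R)$ is unique, and $\bF$ is unique a.e., and then everywhere by \eqref{eq:lim}. The solutions given by Lemma \ref{le:exist} for different $T$ are thus consistent.

(ii) Suppose that $\bar I_k(0)>0$ and $\int_0^a\bar\lambda^0_k=\infty$. Then $\int_0^a|\bF^N|\to\infty$ by the LLN for nonnegative variables, which contradicts tightness.

Next suppose that $\int_0^a\bar\lambda^1_k=\infty$. Lemma \ref{le:fresh} does not use \eqref{eq:A}. Applied with $\theta_j=\infty$, it shows that the marks of the initially susceptible individuals of group $k$, listed in order of infection, are i.i.d. Call $\Lambda_{(m)}$ their integrated infectivities. If at least $cN$ of them are infected by time $T$, then
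\[
\int_0^{T+a}|\bF^N|dt\ge\frac1N\sum_{m\le cN}\Lambda_{(m)}(a).
\]
For each $c>0$ the right side tends to infinity in probability. By tightness, the probability of having at least $cN$ such infections tends to $0$.
\end{proof}

Individuals in the same class are exchangeable. For a regular $j\in\cP_N$ of group $k$ and initial patch $\ell$, we thus have
\begin{equation}\label{eq:chaos}
\P(\sigma_j\le T)\le\E\delta^N(T)/\bar S^{N,\ell}_k(0)\to0 .
\end{equation}
This is propagation of chaos in total variation. For c\`adl\`ag infectivities we also have
\begin{equation}\label{eq:sup}
\|\bF^N-\tF^N\|_T\le\frac2N\sum_{j\in\cP_N}\|\lambda_j\|_T\bone_{\sigma_j\le T}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:rate}]
Since $\xi_N\ge1/N$, Proposition \ref{pr:main} gives $\delta^N(T)+\cE^N_T\le C\kappa_N\xi_N$. The first bound follows from Lemma \ref{le:xi}.

Suppose that $\E v_T(\lambda^i_k)^p<\infty$. By Lemma \ref{le:fresh}, $\lambda_j$ and $\sigma_j$ are independent, so \eqref{eq:sup} gives $\E\|\bF^N-\tF^N\|_T\le C\E\delta^N(T)$. The summand of $\tF^{N,\ell}_k$ attached to $j$ satisfies $v_T\le v_T(\lambda_j)(1+r_j)$, where $r_j$ is the number of rings of the clocks of $j$ on $[0,T]$. Lemma \ref{le:max} then gives $\E\|\tF^N-\bF\|_T\le C(\ep_N+N^{1/p-1})$.

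For the optimality, take $K=L=1$, $\beta=1$, $I^N(0)=\lfloor N/2\rfloor$, $S^N(0)=\lceil N/2\rceil$, $\lambda^0=Y\bone_{[0,1)}$ and $\lambda^1=\bone_{[1,2)}$. Given the copies $Y_j$ of $Y$, the variable $S^N(1)$ is binomial with parameters $S^N(0)$ and $\exp(-N^{-1}\sum_{j\le I^N(0)}Y_j)$. If $Y=1$, then $N^{1/2}(\bar S^N(1)-\bar S(1))$ has a nondegenerate Gaussian limit. This settles $p=2$. If $p<\alpha<2$ and $\P(Y>x)=x^{-\alpha}$ for $x\ge1$, all the assumptions hold. By the stable limit theorem and the delta method, $N^{1-1/\alpha}(\bar S^N(1)-\bar S(1))$ has a nondegenerate limit, the binomial fluctuations being of smaller order. So $\E\cE^N_1\ge cN^{-(1-1/\alpha)}$ for large $N$, and $\alpha$ is arbitrarily close to $p$.
\end{proof}

\section{Proof of Theorem \ref{th:D} and Proposition \ref{pr:weak}}\label{sec:proof2}

All infectivities are now c\`adl\`ag. By Theorem \ref{th:LLN}, only the convergence of $\bF^N$ is at issue. We call a family of nonnegative random variables $Y^{N,M}$ \emph{negligible} if
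\[
\lim_{M\to\infty}\limsup_{N\to\infty}\E[Y^{N,M}\wedge1]=0 .
\]
Finite sums and constant multiples of negligible families are negligible.

\subsection{Two reformulations of the weak law}

\begin{lemma}\label{le:tail}
A nonnegative c\`adl\`ag process $Z$ obeys the weak law if and only if
\[
\cT^{n,M}_T:=\Big\|\frac1n\sum_{j\le n}(Z_j-M)^+\Big\|_T
\]
is negligible for every $T$. In that case $\|\E(Z-M)^+\|_T\to0$ as $M\to\infty$.
\end{lemma}

\begin{proof}
By Rao's theorem, $n^{-1}\sum_{j\le n}Z_j\wedge M\to\E[Z\wedge M]$ locally uniformly a.s.

Suppose that $\cT^{n,M}_T$ is negligible. The LLN at a fixed time $t\le T$ gives
\[
1\wedge\E(Z(t)-M)^+\le\limsup_n\E[\cT^{n,M}_T\wedge1].
\]
So $\|\E(Z-M)^+\|_T\to0$, and the weak law follows by truncation.

Conversely, suppose that the weak law holds. The LLN for $Z(t)$ and for $Z(t-)$ gives $z(t)=\E Z(t)$ and $z(t-)=\E Z(t-)$. Hence the c\`adl\`ag function $z_M=z-\E[Z\wedge M]$ satisfies $z_M(t)\vee z_M(t-)\downarrow0$ as $M\to\infty$. The function $t\mapsto z_M(t)\vee z_M(t-)$ is upper semicontinuous, so Dini's theorem gives $\|z_M\|_T\to0$. Finally $\cT^{n,M}_T\to\|z_M\|_T$ in probability as $n\to\infty$.
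\end{proof}

Let $\Pi_k$, $1\le k\le K$, be independent PRMs with points $(s,u,\zeta)$. Here $(s,u)\in\R\times\R_+$ has Lebesgue intensity, and $\zeta=(\lambda,\eta)$ has the law of $(\lambda^1_k,\eta^1_k)$. For a bounded Borel set $E\subset\R$ and $c>0$, put
\[
\Sigma^{N,M}_{k,T}(E,c)=\sup_{t\in\R}\frac1N\int\bone_{s\in E,\ u\le cN}\,(\lambda(t-s)-M)^+\bone_{t-s<T}\,\Pi_k(ds,du,d\zeta).
\]

\begin{lemma}\label{le:shift}
Let $E$ be bounded and of positive Lebesgue measure, and let $c>0$. Then $\lambda^1_k(\cdot-U)$ obeys the weak law if and only if $\Sigma^{N,M}_{k,T}(E,c)$ is negligible for every $T$.
\end{lemma}

\begin{proof}
The supremum is monotone and subadditive in the domain of integration, and the intensity of $\Pi_k$ is invariant under shifts of $s$ and of $u$. So negligibility does not depend on $c$.

Let $E'$ be another bounded Borel set, and $W$ a bounded interval containing $E'-E$. For $s\in E'$, we have $\int_W\bone_{E+v}(s)dv={\rm Leb}(E)$. Writing $\Sigma(E)$ for $\Sigma^{N,M}_{k,T}(E,c)$, we deduce that
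\[
{\rm Leb}(E)\,\Sigma(E')\le\int_W\Sigma\big(E'\cap(E+v)\big)dv .
\]
The integrand is at most $\Sigma(E')$, which is finite. Also $y\wedge1\ge(y/x)(x\wedge1)$ when $0\le y\le x$ and $x>0$. The inequality therefore remains true with $\Sigma\wedge1$ in place of $\Sigma$. Taking expectations and using the shift invariance, we get
\[
{\rm Leb}(E)\,\E[\Sigma(E')\wedge1]\le{\rm Leb}(W)\,\E[\Sigma(E)\wedge1].
\]
So negligibility does not depend on $E$ either, and we may take $E=[0,1]$ and $c=1$.

The integral is then a sum over $P_N$ i.i.d.\ copies of $(U,\lambda^1_k)$, where $P_N$ is an independent Poisson variable of mean $N$. Take $Z=\lambda^1_k(\cdot-U)$ in Lemma \ref{le:tail}, and build both quantities from the same copies. Then $\Sigma^{N,M}_{k,T}\le2\cT^{2N,M}_{T+1}$ on $\{P_N\le2N\}$, and $\cT^{n,M}_T\le2\Sigma^{2n,M}_{k,T+1}$ on $\{P_{2n}\ge n\}$. The probabilities of these events tend to $1$.
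\end{proof}

\subsection{Sufficiency}
\begin{proof}[Proof of Theorem \ref{th:D}(i)]
By Rao's theorem and Lemma \ref{le:rep}, $\|\tF^N-\bF\|_T\to0$ a.s. By \eqref{eq:sup},
\[
\|\bF^N-\tF^N\|_T\le2M\delta^N(T)+\frac2N\sum_{j\in\cP_N}(\|\lambda_j\|_T-M)^+ .
\]
Let $N\to\infty$, using the strong LLN, and then let $M\to\infty$.
\end{proof}

For the statements in probability we need more notation. Write $\bF^N=\fI^N+\fN^N$ for the contributions of the initially and of the newly infected individuals. Write $\bF=\fI+\fN$ for the two terms in \eqref{eq:lim}. A subscript $[M]$ means that each $\lambda$ is replaced by $\lambda\wedge M$ in these expressions, while the infection times, the positions and $\bar\Upsilon$ are unchanged. The argument just given shows that
\begin{equation}\label{eq:trunc}
\|\fI^N_{[M]}-\fI_{[M]}\|_T+\|\fN^N_{[M]}-\fN_{[M]}\|_T\to0\quad\text{a.s., for every }M .
\end{equation}
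Put $r_M=\sum_k\int_0^T\E(\lambda^1_k(s)-M)^+ds$. By \eqref{eq:A}, $r_M\to0$. If $\bF$ is bounded on $[0,T]$, then so is $\bar\Upsilon$, and
\begin{equation}\label{eq:newtail}
\|\fN-\fN_{[M]}\|_T\le Cr_M .
\end{equation}
In that case $\fN$ is continuous on $[0,T]$, because $q_k$ is continuous and translations are continuous in $L^1$.

We also use a second construction of the epidemic for fixed $N$. The infections in group $k$ occur at the points $(s,u,\zeta)$ of $\Pi_k$ with $s>0$ and $u\le N\bar\Upsilon^N_k(s)$. Here the rate is computed from the left limits of $\bar S^N$, $\bar B^N$ and $\bF^N$. At such a point, a susceptible of group $k$ is chosen with probability proportional to its infection rate, and it receives the mark $\zeta$. This epidemic has the same law as the original one. Indeed, a mark is not used before the infection and so may be drawn at that time, independent Poisson clocks may be superposed, and predictable rates which agree at a.e.\ time select a.s.\ the same points.

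\begin{proof}[Proof of Theorem \ref{th:D}(ii)]
By Lemma \ref{le:tail}, each $\bar\lambda^0_k$ is bounded on $[0,T]$. So $|\bF|\le C+\beta^*(\sum_k\bar\lambda^1_k)*|\bF|$ there. By \eqref{eq:conv}, $\bF$ is bounded a.e., and then everywhere by the same inequality. Lemma \ref{le:tail} and \eqref{eq:newtail} now show that $\|\bF-\bF_{[M]}\|_T\to0$, and that $\|\fI^N-\fI^N_{[M]}\|_T$ is negligible.

Let $a=\|\bF\|_T+1$ and $\chi_N=\inf\{t:|\bF^N(t)|>a\}$. In the second construction, every infection up to and including time $\chi_N\wedge T$ comes from a point with $u\le\beta^*aN$. Thus
\[
\|\fN^N-\fN^N_{[M]}\|_{\chi_N\wedge T}\le\sum_k\Sigma^{N,M}_{k,T+1}([0,T],\beta^*a),
\]
which is negligible by Lemma \ref{le:shift}. With \eqref{eq:trunc}, we obtain $\|\bF^N-\bF\|_{\chi_N\wedge T}\to0$ in probability. On $\{\chi_N\le T\}$ this norm is at least $1$, by right continuity. Hence $\P(\chi_N\le T)\to0$, and the result follows.
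\end{proof}

\subsection{Necessity}
We now prove Theorem \ref{th:D}(iii). The two ``if'' statements follow from (i), (ii) and Theorem \ref{th:LLN}.

\begin{proof}[Almost sure convergence implies \eqref{eq:strong}]
Suppose that $\E\|\lambda^1_k\|_T=\infty$. We may increase $T$ so that $\int_0^T\bar\Upsilon_k>0$. Then there is a patch $\ell$ with $\bar S^\ell_k(0)>0$, such that the individuals $j=1,2,\dots$ of the corresponding susceptible class satisfy $c:=\P(\tau_j\le T)>0$. Let $N_j=\lceil2j/\bar S^\ell_k(0)\rceil$, so that $j\in\cP_{N_j}$ for large $j$. For $x>0$ and large $j$, put
\[
E_j=\{\|\lambda_j\|_T>xN_j\},\qquad G_j=E_j\cap\{\tau^{N_j}_j\le T\}.
\]
The $E_j$ are independent, and $\sum_j\P(E_j)=\infty$. By Lemma \ref{le:fresh} and \eqref{eq:chaos}, $\P(G_j)\ge\frac c2\P(E_j)$ for large $j$. Also $\P(G_i\cap G_j)\le\P(E_i)\P(E_j)$ for $i\ne j$. Since $\sum_j\P(G_j)=\infty$, the Kochen--Stone lemma \cite{KS} gives
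\[
\P(G_j\text{ infinitely often})\ge\limsup_{n\to\infty}\frac{\big(\sum_{j\le n}\P(G_j)\big)^2}{\sum_{i,j\le n}\P(G_i\cap G_j)}\ge\frac{c^2}4 .
\]
On $G_j$ we have $\|\bF^{N_j}\|_{2T}>x$. Letting $x\to\infty$, we see that $\sup_N\|\bF^N\|_{2T}=\infty$ with probability at least $c^2/4$. This excludes a.s.\ convergence in $\bD^{KL}$. If $\E\|\lambda^0_k\|_T=\infty$, the same argument applies to an initially infected class of positive limiting proportion, with $G_j=E_j$.
\end{proof}

\begin{proof}[Convergence in probability implies \eqref{eq:weak}]
Suppose that $\bF\in\bD^{KL}$ and that $\bF^N\to\bF$ in $\bD^{KL}$ in probability. We use the second construction. The functions $\bF$ and $\bar\lambda^0_k$ are locally bounded, $\fN$ is continuous, and $\fI$ is c\`adl\`ag.

\emph{Step 1: the new infections at deterministic times.} For each $T$ there is an $a$ with $\P(\|\bF^N\|_T>a)\to0$. Outside that event, for $t\le T$, the quantity $|\fN^N(t)-\fN^N_{[M]}(t)|$ is at most
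\[
\frac1N\sum_k\int\bone_{0<s\le t,\ u\le\beta^*aN}\,(\lambda(t-s)-M)^+\,\Pi_k(ds,du,d\zeta),
\]
whose mean is at most $\beta^*ar_M$. With \eqref{eq:trunc} and \eqref{eq:newtail}, this gives
\begin{equation}\label{eq:point}
\sup_{t\le T}\E\big[|\fN^N(t)-\fN(t)|\wedge1\big]\to0 .
\end{equation}

\emph{Step 2: the family $\{\lambda^0_k(t),\,t\le T\}$ is uniformly integrable.} Suppose not. Then there are $c>0$ and a monotone sequence $s_m\to t$ in $[0,T]$ such that $Y_m=\lambda^0_k(s_m)$ satisfies $\E(Y_m-m)^+\ge c$, and $\E Y_m$ converges to some $y_1<\infty$. The $Y_m$ converge a.s.\ to some $Y$. By Fatou's lemma applied to $Y_m\wedge m$, we have $y_0:=\E Y\le y_1-c$.

The function $\phi_m(x)=x\,\E[1-e^{-Y_m/x}]$ is continuous on $(0,\infty)$ and increases from $0$ to $\E Y_m$, while $\phi_m(x)/x$ is nonincreasing. For fixed $x$, $\lim_m\phi_m(x)\le y_0$. Given $y\in(y_0,y_1)$, we can therefore find $x_m\to\infty$ with $\phi_m(x_m)=y$ for large $m$. Then $N_m=\lceil x_m\rceil$ satisfies $\phi_m(N_m)\to y$.

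Choose $\ell$ with $\pi^\ell_k(t)>0$, and let $W_m=\fI^{N_m,\ell}_k(s_m)$. Then
\[
\E e^{-W_m}=\prod_{\ell'}\Big(1-q^{\ell',\ell}_k(0,s_m)\frac{\phi_m(N_m)}{N_m}\Big)^{I^{N_m,\ell'}_k(0)}\longrightarrow e^{-\pi^\ell_k(t)y}.
\]
The variable $W_m$ is a sum of at most $N_m$ independent nonnegative terms, each of mean at most $C/N_m$. So $(W_m)$ is tight, and by Khinchin's theorem on null arrays each of its limit laws is infinitely divisible. On the other hand, the convergence in $\bD$ and \eqref{eq:point} show that each limit law is carried by the set $\{\fI^\ell_k(t-),\fI^\ell_k(t)\}$, where $\fI(0-):=\fI(0)$. An infinitely divisible law with bounded support is a point mass. (See \cite{Fel} for both facts.) Hence $\pi^\ell_k(t)y$ belongs to this set of at most two points for every $y\in(y_0,y_1)$, which is impossible.

\emph{Step 3: the convergence is locally uniform.} Fix $t>0$. Almost surely no migration occurs at time $t$, and no point $(s,u,\zeta)$ of any $\Pi_k$ has $\lambda$ discontinuous at $t-s$. So $\fN^N$ is a.s.\ continuous at $t$. By Step 2, $\E\lambda^0_k(t-)=\bar\lambda^0_k(t-)$. The LLN for $\fI^N(t)$ and $\fI^N(t-)$ now shows that
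\[
\bF^N(t)-\bF^N(t-)\to\bF(t)-\bF(t-)\quad\text{in probability}.
\]
The function $\bF$ has countably many jumps. Passing to a.s.\ convergent subsequences and using Lemma \ref{le:J1}, we get $\|\bF^N-\bF\|_T\to0$ in probability for every $T$.

\emph{Step 4: conclusion.} By Step 2 and \eqref{eq:newtail}, $\|\bF-\bF_{[M]}\|_T\to0$. By Step 3 and \eqref{eq:trunc}, $\|\bF^N-\bF^N_{[M]}\|_T$ is then negligible for every $T$.

Take $Z=\lambda^0_k$ and $N=\lceil2n/\bar I_k(0)\rceil$. For large $n$ we have $I^N_k(0)\ge n$. Using the infectivities of $n$ of these individuals, we get $\cT^{n,M}_T\le C\|\bF^N-\bF^N_{[M]}\|_T$. So $\lambda^0_k$ obeys the weak law, by Lemma \ref{le:tail}.

Since $\int_0^\infty\bar\Upsilon_k>0$, there are $\ell$, $T_0$ and $c>0$ such that
\[
E=\{s\in(0,T_0]:\ \bar\Upsilon^\ell_k(s)\ge2c,\ \bar B^\ell_k(s)\ge c,\ \bF\text{ is continuous at }s\}
\]
has positive measure. By the uniform convergence of $\bar S^N$, $\bar B^N$ and $\bF^N$, with probability tending to $1$ we have $\bar\Upsilon^N_k\ge c$ on $E$. Then every point of $\Pi_k$ with $s\in E$ and $u\le cN$ is an infection, and so
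\[
\Sigma^{N,M}_{k,T}(E,c)\le\|\bF^N-\bF^N_{[M]}\|_{T_0+T}.
\]
By Lemma \ref{le:shift}, $\lambda^1_k(\cdot-U)$ obeys the weak law.
\end{proof}

\subsection{Proof of Proposition \ref{pr:weak}}
Let $Z_j=\lambda_j(\cdot-U_j)$ be i.i.d.\ copies of $Z$.

(a) The first claim is Rao's theorem. For the second, note that
\[
n^{-1}\big(\max_{j\le n}\|\lambda_j\|_T-M\big)\le\cT^{n,M}_{T+1}.
\]
By Lemma \ref{le:tail}, $n^{-1}\max_{j\le n}\|\lambda_j\|_T\to0$ in probability. This is equivalent to \eqref{eq:Feller}.

(b) Assume \eqref{eq:Feller}. Let $Y_j=\|\lambda_j\|_T$ and $Z^n_j=Z_j\bone_{Y_j\le n}$. With probability tending to $1$, $Z^n_j=Z_j$ for all $j\le n$. By unimodality, $v_T(Z_j)\le2Y_j$. Lemma \ref{le:max} with $p=2$ gives
\[
\E\Big\|\frac1n\sum_{j\le n}(Z^n_j-\E Z^n_j)\Big\|_T\le16\Big(\frac{\E[Y_1^2\bone_{Y_1\le n}]}n\Big)^{1/2}\le16\Big(\frac2n\int_0^nx\,\P(Y_1>x)dx\Big)^{1/2}\to0 .
\]
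Integrating over $U_1$, we also get $\|\E Z_1-\E Z^n_1\|_T\le\E[\bone_{Y_1>n}\int_0^T\lambda_1(s)ds]\to0$.

(c) Choose $0=a_1<a_2<\cdots\to\infty$ with $\E[\lambda^*\bone_{a_r\le\lambda^*<a_{r+1}}]\ge4r$. For i.i.d.\ copies $(\lambda^*_j,U_j)$ of $(\lambda^*,U)$, the LLN gives integers $n_r\ge r$ such that
\[
\P\Big(\frac1{n_r}\sum_{j\in J_r}\lambda^*_j\ge r\Big)\ge\frac34,\qquad J_r:=\{j\le n_r:\ a_r\le\lambda^*_j<a_{r+1},\ U_j\le1/2\}.
\]
Choose integers $m_r\ge2e^{n_ra_{r+1}}$. When $\lambda^*\in[a_r,a_{r+1})$, cut $[0,1)$ into $2m_r$ equal intervals, closed on the left. Independently on each of them, let $\lambda=\lambda^*$ with probability $e^{-\lambda^*}$, and $\lambda=0$ otherwise. Let $\lambda=0$ outside $[0,1)$. Then $\E e^{\lambda(t)}\le2$ for all $t$.

Let $t_i=\frac12+\frac i{2m_r}$ for $0\le i<m_r$. For each $j\in J_r$, the points $t_i-U_j$ lie in distinct intervals of the partition. Given all the $(\lambda^*_j,U_j)$, the $m_r$ events
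\[
\{Z_j(t_i)=\lambda^*_j\text{ for all }j\in J_r\}
\]
are therefore independent, and each has probability at least $e^{-n_ra_{r+1}}$. One of them occurs with probability at least $1-e^{-2}>3/4$. Hence $\P(\|n_r^{-1}\sum_{j\le n_r}Z_j\|_1\ge r)\ge1/2$ for every $r$, and $Z$ does not obey the weak law. \qed

\section{Appendix}

Both lemmas below are of a standard type, and we prove them for completeness.

\begin{lemma}\label{le:max}
Let $1\le p\le2$, and let $Z_1,\dots,Z_n$ be independent c\`adl\`ag processes with $\E v_T(Z_j)^p<\infty$. Then
\[
\E\Big\|\sum_j(Z_j-\E Z_j)\Big\|_T\le8\Big(\sum_j\E v_T(Z_j)^p\Big)^{1/p}.
\]
This applies in particular to real random variables, viewed as constant processes.
\end{lemma}

\begin{proof}
By the Jordan decomposition, it suffices to obtain the constant $4$ for nonnegative nondecreasing processes. Let $g_j$ be i.i.d.\ standard Gaussian variables, independent of the $Z_j$, and let $G=\sum_jg_jZ_j$. By symmetrization and Jensen's inequality, the left side is at most $\sqrt{2\pi}\,\E\|G\|_T$.

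Condition on the $Z_j$, put $w=\sum_jZ_j^2$, and add a time $0-$ at which $G$ and $w$ vanish. For $s\le t$, the variance of $G(t)-G(s)$ is $\sum_j(Z_j(t)-Z_j(s))^2\le w(t)-w(s)$. The Sudakov--Fernique inequality states that, of two centered Gaussian processes, the one with smaller increment variances has the smaller expected supremum, see \cite[Chapter 3]{LT}. We compare $G$ with $\mathcal B\circ w$, where $\mathcal B$ is a standard Brownian motion. The conditional expectation of $\|G\|_T$ is at most twice that of $\sup G$, and hence at most $2\sqrt{2w(T)/\pi}$. Finally, $w(T)^{1/2}\le(\sum_jZ_j(T)^p)^{1/p}$, and Jensen's inequality completes the proof.
\end{proof}

\begin{lemma}\label{le:J1}
Let $x_n\to x$ in $\bD$. If $x_n(t)-x_n(t-)\to x(t)-x(t-)$ at every jump time $t$ of $x$, then $x_n\to x$ locally uniformly.
\end{lemma}

\begin{proof}
Take increasing homeomorphisms $\varphi_n$ of $\R_+$ such that $\varphi_n\to{\rm id}$ and $x_n-x\circ\varphi_n\to0$ locally uniformly. It suffices to show that $x(\varphi_n(t_n))-x(t_n)\to0$ whenever $t_n\to t$. This is clear if $x$ is continuous at $t$. Otherwise, the jump of $x$ at $\varphi_n(t)$ converges to its nonzero jump at $t$, which forces $\varphi_n(t)=t$ for large $n$. Then $t_n$ and $\varphi_n(t_n)$ are either both smaller than $t$ or both at least $t$, and the claim follows.
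\end{proof}

\end{document}
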